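\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\e}{\textup{\textsf{e}}}
\let\le\leqslant
\let\ge\geqslant

\title{Critical exponents of matroids with no $M(K_4)$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical problem extends colorings and nowhere-zero flows to matroids that are representable over a finite field. Brylawski conjectured in 1975 that every loopless $\GF(q)$-representable matroid with no $M(K_4)$-minor has critical exponent at most 2. We prove the following.
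\begin{itemize}
\item The conjecture holds for all sufficiently large $q$, and it holds for all $q$ if 2 is replaced by a larger absolute constant.
\item A simple $\GF(q)$-representable matroid of rank $r$ with no $M(K_4)$-minor has $O(q^{2-1/250}r)$ elements.
\item A $\GF(q)$-representable matroid that is the union of $d\ge2$ independent sets has critical exponent at most $\lceil\log_q(Cd\ln^2d)\rceil$, for an absolute constant $C$. This is tight up to one factor $\ln d$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a loopless matroid represented by vectors over $\GF(q)$. Its \emph{critical exponent} $c(M;q)$ is the least number of linear forms such that each of the vectors is non-zero on at least one of them. This parameter was introduced by Crapo and Rota \cite{CR}, who showed that it does not depend on the representation. For the cycle matroid of a graph, $c(M;q)\le k$ means that the graph is $q^k$-colorable. For the bond matroid, it means that the graph has a nowhere-zero $\GF(q)^k$-flow.

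\smallskip

Graphs with no $K_4$-minor are 3-colorable, which is the first non-trivial case of Hadwiger's conjecture. The corresponding question for matroids was raised by Brylawski \cite{Bry} (see also \cite{OxBook}).

\begin{conjecture}\label{conj:bry}
Every loopless $\GF(q)$-representable matroid $M$ with no $M(K_4)$-minor satisfies $c(M;q)\le2$.
\end{conjecture}

The value 2 is attained by the projective line over $\GF(q)$. For $q=2$ the matroids in question are series-parallel, and the case $q=3$ follows from a structure theorem of Oxley \cite{Ox87}. For general $q$, Kung \cite{Kung} proved that the simple matroids of rank $r$ in this class have $O(q^3r)$ elements. They are therefore unions of $O(q^3)$ independent sets, and since an independent set has critical exponent 1, this gives $c(M;q)=O(q^3)$. To our knowledge, even the following weakening was open.

\begin{problem}\label{pb:const}
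Is the critical exponent of these matroids bounded independently of $q$?
\end{problem}

Our main result answers Problem \ref{pb:const} and proves Conjecture \ref{conj:bry} for all but finitely many fields.

\begin{theorem}\label{thm:main}
There are constants $q_0$ and $c_0$ such that every loopless $\GF(q)$-representable matroid $M$ with no $M(K_4)$-minor satisfies $c(M;q)\le c_0$, and satisfies $c(M;q)\le2$ if $q\ge q_0$.
\end{theorem}

The proof has two independent parts. The first brings Kung's bound below $q^2$.

\begin{theorem}\label{thm:density}
Every simple $\GF(q)$-representable matroid of rank $r$ with no $M(K_4)$-minor has $O(q^{2-1/250}r)$ elements, where the implicit constant is absolute.
\end{theorem}

The second shows that sparse matroids can be colored, in a strong sense. Say that a family $(v_e)_{e\in E}$ of linear forms on a vector space $W$ over $\FF$ is \emph{choosable} if for all $(\beta_e)\in\FF^E$ there is $x\in W$ with $v_e(x)\ne\beta_e$ for every $e\in E$.

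\begin{theorem}\label{thm:choos}
There is a constant $C$ with the following property. Let $d\ge2$ and let $\FF$ be a finite field with $|\FF|\ge Cd\ln^2d$. If $(v_e)_{e\in E}$ is a finite family of linear forms over $\FF$ in which every $A\subseteq E$ has rank at least $|A|/d$, then this family is choosable.
\end{theorem}

The closest earlier result we know is due to Nagy, Pach and Tomon \cite{NPT}. Their bound on irredundant hyperplane covers gives the same conclusion for fields of prime order $p$ when $d$ is at most a constant times $\ln p/\ln\ln p$. See \cite{Jaf} for recent work on the related problem of nowhere-zero points for several linear maps. We will apply Theorem \ref{thm:choos} to the field $\GF(q^2)$, with $d$ a power of $q$.

\smallskip

The strategy for Theorem \ref{thm:choos} is taken from the work of Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner on flow reconfiguration \cite{EHLMNS}, which builds on \cite{JLPT}. There, a density count combined with a random choice produces a subgraph whose flows can avoid any prescribed values. This subgraph is contracted, the smaller graph is handled by induction, and the solution is repaired by a flow inside the subgraph. We carry out this scheme for arbitrary linear forms. The flows of the subgraph become a subspace of $W$, and most of the work goes into finding a replacement for its edge-connectivity.

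\subsection*{Outline} Section \ref{sec:prel} collects the tools we need. Theorem \ref{thm:density} is proved in Section \ref{sec:density}. In Section \ref{sec:stable} we define stable families of forms and find one inside every sparse family, and in Section \ref{sec:choos} we show that stable families are choosable. Theorems \ref{thm:main} and \ref{thm:choos} are deduced in Section \ref{sec:proofs}, and Section \ref{sec:ccl} discusses what remains open.

\section{Preliminaries}\label{sec:prel}

Matroid terminology follows \cite{OxBook}. All vector spaces are finite, and all implicit constants are absolute. For a family $(v_e)_{e\in E}$ of vectors and $A\subseteq E$, we write $\spn{A}$ for the span of $\{v_e:e\in A\}$, and $r(A)$ for its dimension.

\subsection{Flats of an arrangement}\label{sec:flats}

Fix non-zero linear forms $(v_e)_{e\in E}$ on a space $W$ over a field of order $Q$, and fix scalars $\beta_e$. Let $H_e=\{x\in W:v_e(x)=\beta_e\}$. If the hyperplanes indexed by $A\subseteq E$ have a common point, the set of all $e$ such that $H_e$ contains their intersection is the \emph{flat generated by} $A$. The word flat will always have this meaning. We write $A\vee A'$ for the flat generated by $A\cup A'$, when it exists.

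The flats contained in a flat $F$ form the lattice of closed sets of the matroid on $F$. Let $\mu(F)$ be the M\"obius number of this lattice, and let $w(F)=\mu(F)Q^{-r(F)}$. By M\"obius inversion (see \cite{Sta}), the proportion of points of $W$ that lie on none of the hyperplanes is
\begin{equation}\label{eq:Z}
\sum_Fw(F).
\end{equation}

The \emph{components} of $F$ are the connected components of the matroid on $F$. They are flats, and we denote their number by $\kappa(F)$. We write $T\preceq F$ if $T$ is a union of components of $F$. If $\spn F\cap\spn G=0$ then $F\vee G$ exists. If moreover $F\vee G=F\cup G$, we call $F$ and $G$ \emph{compatible} and write $F\perp G$. In this case the matroid on $F\cup G$ is a direct sum, which gives the first two facts below.
\begin{enumerate}
\item[(F1)] If $F\perp G$, then every flat contained in $F$ is compatible with every flat contained in $G$.
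\item[(F2)] If $F\perp G$, then $w(F\cup G)=w(F)w(G)$, and the components of $F\cup G$ are those of $F$ and those of $G$.
\item[(F3)] A \emph{cover} of $F$ is a flat $F'\supset F$ of rank $r(F)+1$. It equals $F\vee\{a\}$ for every $a\in F'\setminus F$. Hence the sets $F'\setminus F$ are pairwise disjoint, and the number $n(F)$ of covers of $F$ does not increase when $F$ grows.
\end{enumerate}

Let $\gamma(F)$ be the number of maximal chains of flats from $\emptyset$ to $F$.

\begin{lemma}\label{lem:mobius}
If a flat $F$ has rank $r$ and $|F|\le Dr$, then $|\mu(F)|\le(4\ln(D+1))^r\,\gamma(F)/r!$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. By Weisner's theorem (see \cite{Sta}), for each $e\in F$ the number $|\mu(F)|$ is the sum of $|\mu(F')|$ over the flats $F'\subseteq F\setminus\{e\}$ of rank $r-1$. Averaging over $e$ and iterating, we see that $|\mu(F)|$ is the sum, over all maximal chains, of $\prod_{i=1}^r(n_i-n_{i-1})/n_i$, where $0=n_0<\dots<n_r=|F|$ are the sizes of the flats in the chain. Since $n_i\ge i$,
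\[
\prod_{i=1}^r\frac{n_i+r}{n_i}\le\binom{2r}r\le4^r,\qquad\text{while}\qquad\sum_{i=1}^r\frac{n_i-n_{i-1}}{n_i+r}\le\ln\frac{n_r+r}{r}\le\ln(D+1).
\]
By the AM--GM inequality each chain contributes at most $(4\ln(D+1)/r)^r$, and $r^r\ge r!$.
\end{proof}

\subsection{Random subsets}

We write $\PP_s$ and $\EE_s$ when $R\subseteq E$ contains each element independently with probability $s$. Harris's inequality \cite{Har} states that $\EE_s[fg]\ge\EE_s[f]\,\EE_s[g]$ for non-increasing functions $f$ and $g$ of $R$. Entropy is taken with natural logarithms, and $h$ is the binary entropy function. The next lemma combines Russo's formula with the usual bound of entropy by total influence.

\begin{lemma}\label{lem:entropy}
Let $Y(R)$ be a subspace that is non-decreasing in $R$, and let $g(s)=\EE_s\dim Y(R)$. Then under $\PP_s$ the entropy of $Y(R)$ is at most $h(s)g'(s)$.
\end{lemma}

\begin{proof}
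Let $\xi_e$ be the indicator of $e\in R$, and let $\pi_e$ be the probability that $Y(R\cup\{e\})\ne Y(R\setminus\{e\})$. By the chain rule and the independence of the $\xi_e$, the entropy of $Y(R)$ is at most $\sum_eI(Y;\xi_e\mid(\xi_a)_{a\ne e})=h(s)\sum_e\pi_e$. On the other hand,
\[
g'(s)=\sum_e\EE_s\big[\dim Y(R\cup\{e\})-\dim Y(R\setminus\{e\})\big]\ge\sum_e\pi_e.\qedhere
\]
\end{proof}

\section{Excluding $M(K_4)$}\label{sec:density}

In this section $M$ denotes a set of points in a projective space over $\GF(q)$ whose matroid has no $M(K_4)$-minor. For $e\in M$, we write $M/e$ for the projection of $M\setminus\{e\}$ from $e$, which is again such a set. Recall that if four lines are coplanar and no three are concurrent, then their six intersection points represent $M(K_4)$. We call these six points a \emph{quadrilateral}.

For distinct $x,y\in M$, let $xy$ be the projective line through them, and let $|xy|$ be the number of points of $M$ on it. For a real $s\ge3$, let $\Gamma_s(M)$ be the graph on $M$ whose edges are the pairs with $|xy|\ge s$. The graph $\Gamma(M)=\Gamma_3(M)$ is the long-line graph of Kung \cite{Kung}. Neighbors and degrees always refer to $\Gamma(M)$, and $x\sim y$ denotes adjacency in it. The number of edges of a graph $\Gamma$ is $\e(\Gamma)$. We will bound $\e(\Gamma(M))$ by contracting points one at a time, as in the classical arguments for graph minors.

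\subsection{Planes}

\begin{lemma}\label{lem:plane}
Every plane contains $O(q^{3/2})$ points of $M$.
\end{lemma}

\begin{proof}
Assume that $M$ lies in a plane and has $n\ge2(q+1)$ points. Let $\tau$ be the number of ordered collinear triples of distinct points of $M$, and let $\sigma=(n-1)/(q+1)$. Each point lies on $q+1$ lines, so $\tau\ge n(q+1)\sigma(\sigma-1)$ by convexity.

Fix $e\in M$. A collinear triple $(c,x,y)$ whose line misses $e$ is determined by $c$ and the lines $ex$ and $ey$, because two such triples with the same data would form a quadrilateral with $e$. So there are at most $nq(q+1)$ such triples. Summing over $e$ gives $\tau(n-q-1)\le n^2q(q+1)$, whence $\tau\le2nq(q+1)$ and $\sigma(\sigma-1)\le2q$.
\end{proof}

Given a line $\ell$ and $y\in M\cap\ell$, let $Z_s(\ell,y)$ be the set of points $z\in M\setminus\ell$ such that $|yz|\ge s$ and $z\sim y'$ for some $y'\in M\cap\ell$ other than $y$. Set
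\[
b(s)=q^2/s+q^{3/2}.
\]

\begin{lemma}\label{lem:book}
At most $q/(s-2)$ planes through $\ell$ meet $Z_s(\ell,y)$, and $|Z_s(\ell,y)|=O(b(s))$.
\end{lemma}

\begin{proof}
Let $\Pi_1,\dots,\Pi_t$ be these planes. In $\Pi_i$ choose $z$ and $y'$ as in the definition, and a third point $u\in M$ on $y'z$. For each $a\in M\cap yz$ other than $y$ and $z$, call the point $\omega=au\cap\ell$ a \emph{pivot} of $\Pi_i$. This gives at least $s-2$ distinct pivots, all in $\ell\setminus\{y\}$, and $y,y',z,a,u,\omega$ is a quadrilateral.

No two distinct points $x,x'\in M\setminus\Pi_i$ are collinear with a pivot $\omega$ of $\Pi_i$. Indeed, the projection from $x$ is injective on $\Pi_i$ and would send $x'$ to the image of $\omega$, so $M/x$ would contain a quadrilateral.

Each pivot of $\Pi_j$ is collinear with two points of $M\cap(\Pi_j\setminus\ell)$, so different planes have different pivots. Thus $t(s-2)\le q$. If $t=1$, Lemma \ref{lem:plane} bounds $|Z_s(\ell,y)|$. If $t\ge2$, take a pivot $\omega$ of a plane other than $\Pi_j$. Each of the $q$ lines of $\Pi_j$ through $\omega$ other than $\ell$ contains at most one point of $M\setminus\ell$. As this holds for every $j$, we obtain $|Z_s(\ell,y)|\le qt\le3q^2/s$.
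\end{proof}

\subsection{Contracting a point}

Let $S\subseteq M$ and $e\in M$. The non-empty sets $(S\cap\ell)\setminus\{e\}$, where $\ell$ is a line through $e$, are called \emph{fibers}. Choose a representative in each fiber, and let $A_e$ be the set of the other points of $S\setminus\{e\}$. The image $S'$ of $S\setminus\{e\}$ in $M/e$ has $|S\setminus\{e\}|-|A_e|$ points.

\begin{lemma}\label{lem:loss}
If $e\notin S$ or $S=M$, then
\[
\e(\Gamma_s(M)[S])-\e(\Gamma_s(M/e)[S'])\le\sum_{a\in A_e}\big(|Z_s(ea,a)|+q+1\big).
\]
\end{lemma}

\begin{proof}
Consider a line through $e$ whose fiber has $f$ points. If $f=1$, the line carries no edge of $\Gamma_s(M)[S]$, by the assumption on $e$. If $f\ge2$, it carries at most $\binom{f+1}2\le(q+1)(f-1)$ edges.

Now suppose that two fibers $S_1$ and $S_2$ are joined by $m\ge1$ edges. These edges project to a single edge of $\Gamma_s(M/e)$, so we lose $m-1$ edges. Assume $m\ge2$. All but at most one of the $m$ edges have an end in $A_e$. Let $az$ be such an edge, say with $a\in A_e\cap S_1$. If $|S_2|\ge2$ then $z\sim e$, and otherwise $z$ has a second neighbor in $S_1$. In both cases $z\in Z_s(ea,a)$.
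\end{proof}

\begin{lemma}\label{lem:sparse}
For every $S\subseteq M$ we have $\e(\Gamma_s(M)[S])=O(b(s)|S|)$.
\end{lemma}

\begin{proof}
Choose $e\in M\setminus S$ if possible, and any $e\in M$ otherwise. By Lemmas \ref{lem:book} and \ref{lem:loss}, projecting from $e$ removes at least $|A_e|$ vertices and $O(b(s)|A_e|)$ edges. Repeat until no point is left.
\end{proof}

This already gives a bound of order $q^2$ on the average degree. The next two lemmas provide the additional saving. A \emph{solid} is a projective subspace of rank 4.

\begin{lemma}\label{lem:solid}
Every solid contains $O(q^{7/4})$ points of $M$.
\end{lemma}

\begin{proof}
Assume that $M$ lies in a solid and has $n$ points. By Lemma \ref{lem:plane} applied to $M/e$, the set $M$ is covered by at most $C_1q^{3/2}$ lines through any $e\in M$, for a constant $C_1\ge1$. Let $s=n/(4C_1q^{3/2})$. We may assume $s\ge3$. The lines through $e$ with fewer than $s$ points of $M$ cover at most $n/4$ points, so $\Gamma_s(M)$ has minimum degree at least $n/2$. Lemma \ref{lem:sparse} gives $n=O(q^{7/2}/n+q^{3/2})$.
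\end{proof}

\begin{lemma}\label{lem:triple}
Three non-collinear points of $M$ have $O(q^{23/12})$ common neighbors.
\end{lemma}

\begin{proof}
Let the points be $y,x_1,x_2$, let $\Pi$ be their plane, and let $s=3q^{1/12}$. By Lemmas \ref{lem:plane} and \ref{lem:book}, only $O(q^{23/12})$ common neighbors $z$ lie in $\Pi$ or satisfy $|yz|\ge s$. Let $Z$ be the set of the other common neighbors. Note that $Z\subseteq Z_3(yx_i,y)$ for $i=1,2$.

For a solid $\Sigma\supset\Pi$, let $t_i(\Sigma)$ be the number of planes of $\Sigma$ through $yx_i$ that meet $Z$. Each such plane lies in only one solid through $\Pi$, so $\sum_\Sigma t_i(\Sigma)\le q$ by Lemma \ref{lem:book}. For $z\in Z$, the planes $yx_1z$ and $yx_2z$ meet in the line $yz$. Therefore $|Z\cap\Sigma|\le s\,t_1(\Sigma)t_2(\Sigma)$. Taking the geometric mean with the bound of Lemma \ref{lem:solid} and using the Cauchy--Schwarz inequality,
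\[
|Z|=O\Big(s^{1/2}q^{7/8}\sum_\Sigma\sqrt{t_1(\Sigma)t_2(\Sigma)}\Big)=O(s^{1/2}q^{15/8})=O(q^{23/12}).\qedhere
\]
\end{proof}

\subsection{The density bound}

\begin{lemma}\label{lem:edges}
If $q$ is sufficiently large, then $\e(\Gamma(M))\le q^{2-1/250}|M|$.
\end{lemma}

\begin{proof}
Let $\rho=q^{1/250}$ and $\Delta=q^2/\rho$. Let $M$ be a counterexample with the least number $n$ of points. For each $e\in M$ define $A_e$ with $S=M$, choosing a representative of maximum degree in each fiber. Note that $\deg(e)\le2|A_e|$.

By minimality, projecting from $e$ removes at least $\Delta|A_e|$ edges. Since $q+1\le\Delta/2$, Lemma \ref{lem:loss} gives $\sum_{a\in A_e}|Z_3(ea,a)|\ge\Delta\deg(e)/4$. Hence
\begin{equation}\label{eq:loss}
\sum_{e\in M}\sum_{a\in A_e}|Z_3(ea,a)|\ge\Delta^2n/2,
\end{equation}
and each term is $O(q^2)$ by Lemma \ref{lem:book}.

Let $s=C_2\rho^2$ for a large constant $C_2$. We may assume $s\le\sqrt q$, so that $b(s)=O(q^2/s)$. Call a point \emph{big} if its degree exceeds $s^2q^2$. We discard two kinds of pairs $(e,a)$ from \eqref{eq:loss}.
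\begin{itemize}
\item By Lemma \ref{lem:sparse}, there are $O(q^2n/s)$ pairs with $|ea|\ge s$.
\item If $|ea|<s$ and $a$ is big, then the representative of the fiber of $a$ is a big neighbor of $a$ on the line $ea$. By Lemma \ref{lem:sparse} there are $O(n/s^2)$ big points, and by the same lemma there are $O(q^2n/s^2)$ edges between them. Each such edge accounts for at most $2s$ pairs, so there are again $O(q^2n/s)$ pairs.
\end{itemize}
The discarded pairs contribute $O(q^4n/s)$, which is at most $\Delta^2n/4$ if $C_2$ is large enough. So some point $a$ of degree $\delta\le s^2q^2$ satisfies $\sum_e|Z_3(ea,a)|\ge\Delta^2/4$, where the sum is over the neighbors $e$ of $a$ with $|ea|<s$.

Each point $z$ counted in this sum is a neighbor of $a$, and is adjacent to a neighbor $x$ of $a$ on the line $ea$. A given pair $(x,z)$ arises from fewer than $s$ points $e$. So the number $P$ of ordered pairs of adjacent neighbors of $a$ is at least $\Delta^2/(4s)=\Omega(q^4/\rho^4)$. As $\delta=O(q^2\rho^4)$, we have $P/\delta\ge2q$ for large $q$.

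By convexity, there are at least $P^2/\delta-qP\ge P^2/(2\delta)$ triples $(x_1,x_2,z)$ of neighbors of $a$ such that $x_1\sim z\sim x_2$ and $a,x_1,x_2$ are not collinear. Hence some non-collinear points $a,x_1,x_2$ have at least
\[
P^2/(2\delta^3)=\Omega(q^2/\rho^{20})=\Omega(q^{1.92})
\]
common neighbors. Since $1.92>23/12$, this contradicts Lemma \ref{lem:triple} for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Lemma \ref{lem:edges} for large $q$, and by Lemma \ref{lem:sparse} for the finitely many other $q$, every non-empty $M$ has a point $e$ of degree $O(q^{2-1/250})$. Since $|M|\le|M/e|+1+\deg(e)$, the result follows by induction on the rank.
\end{proof}

\section{Stable families}\label{sec:stable}

In this section and the next, we fix an integer $L\ge12$ and set $N=2^L$ and $p=1/N$. Let $(v_e)_{e\in E}$ be a family of vectors in a space $V$. Our aim is to pass to a quotient of $V$ in which the span of a sparse random set of vectors interacts very little with any given subspace. The idea of contracting until no element is likely to be spanned by a random set appears in the work of Feldman, Svensson and Zenklusen \cite{FSZ}. We need it for all subspaces, and we also need to control parallel classes.

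Let $S$ be a subspace of $V$. Among the elements $e$ with $v_e\notin S$, two are \emph{parallel modulo $S$} if their vectors are proportional in $V/S$. Let $n_e(S)$ be the size of the parallel class of $e$. We say that $e$ is \emph{light} for $S$ if $v_e\notin S$ and $n_e(S)<N$, and \emph{heavy} for $S$ otherwise. Let $S^+$ be the span of $S$ and of the vectors of all heavy elements. A heavy element stays heavy when $S$ grows, so $S^+$ is non-decreasing in $S$.

For a subspace $X$, let $D(S,X)$ be the set of elements $e$ that are light for $S$, and that are heavy for $S+X$ or satisfy $n_e(S+X)\ge2n_e(S)$.

Write $\bar\EE=\frac1{2p}\int_p^{3p}\EE_s\,ds$. We call the family \emph{stable} if it is non-empty, its vectors are non-zero, and every subspace $X$ of $V$ satisfies
\begin{equation}\label{eq:stable}
\bar\EE\Big[L\dim\big(X\cap\spn R^+\big)+\tfrac1N\big|D(\spn R,X)\big|\Big]\le\dim X.
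\end{equation}

\subsection{Finding a stable family}

\begin{lemma}\label{lem:find}
If the vectors span $V$ and $6L|E|<N\dim V$, then there is a proper subspace $U$ of $V$ such that the non-zero images of the vectors in $V/U$ form a stable family.
\end{lemma}

\begin{proof}
For a subspace $S$, let $\phi(S)$ be the sum of $L+1+\log_2(N/n_e(S))$ over the elements $e$ that are light for $S$. Define
\[
\Psi(S)=L\dim S^++\phi(S)/N,\qquad\Phi(U)=\bar\EE\,\Psi(U+\spn R)-(L-1)\dim U.
\]
We have $\dim S^+\le\dim S+|E|/N$, $\phi(S)\le(2L+1)|E|$ and $\bar\EE|R|=2|E|/N$. Therefore
\[
\Phi(0)\le(5L+1)|E|/N<\dim V=\Phi(V).
\]
Let $U$ minimize $\Phi$. Then $U\ne V$, so some vector has a non-zero image in $V/U$.

Consider subspaces $X,S\supseteq U$, and let $k=\dim(X/U)$ and $j=\dim((X\cap S^+)/U)$. Let $m$ be the number of elements that are light for $S$ and heavy for $S+X$. The space $(S+X)^+$ is spanned by $S^++X$ together with one vector from each heavy parallel class modulo $S+X$ that consists of such elements. There are at most $m/N$ such classes, so
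\[
\dim(S+X)^+\le\dim S^++k-j+m/N.
\]
Also $\phi(S)-\phi(S+X)\ge Lm+|D(S,X)|$, by comparing the two sums term by term. Together these give
\[
\Psi(S)-\Psi(S+X)\ge Lj+|D(S,X)|/N-Lk.
\]
Take $S=U+\spn R$ and apply $\bar\EE$. Since $\Phi(X)\ge\Phi(U)$, the left-hand side has expectation at most $-(L-1)k$. Hence $\bar\EE[Lj+|D(S,X)|/N]\le k$. The elements with $v_e\in U$ play no role in this inequality, so it is \eqref{eq:stable} for the subspace $X/U$ of $V/U$.
\end{proof}

\begin{lemma}\label{lem:stablesparse}
In a stable family, $|A|\le2Nr(A)$ for every $A\subseteq E$.
\end{lemma}

\begin{proof}
By \eqref{eq:stable} with $X=\spn{\{e\}}$, each $e$ is light for $\spn R$ with probability at least $1-1/L\ge1/2$. Every element of $A$ that is light for $\spn R$ belongs to $D(\spn R,\spn A)$. Now apply \eqref{eq:stable} with $X=\spn A$.
\end{proof}

\subsection{Protecting a subspace}

Let $Y\subseteq X$ be subspaces and let $R\subseteq E$. A set $D\subseteq E$ \emph{protects} $(X,Y)$ from $R$ if
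\[
X\cap\spn{R\cup P}\subseteq Y\quad\text{for every }P\subseteq E\setminus D\text{ with }|P|\le2.
\]
Let $f_{X,Y}(R)$ be the minimum of $|D|/N$ over all such sets, or $+\infty$ if there is none. This function is non-decreasing in $R$. Taking unions of protecting sets shows that
\begin{equation}\label{eq:subadd}
f_{X,0}\le f_{X,Y}+f_{Y,0}.
\end{equation}

\begin{lemma}\label{lem:protect}
The set $D(\spn R,X)$ protects $(X,X\cap\spn R^+)$ from $R$.
\end{lemma}

\begin{proof}
Let $S=\spn R$ and $D=D(S,X)$. Suppose that some $x\in X\setminus S^+$ lies in $S+\lambda v_a+\lambda'v_b$, where $a,b\notin D$ and $\lambda,\lambda'$ are scalars. Since $x\notin S^+$, we may assume that $\lambda\ne0$ and that $a$ is light for $S$. As $a\notin D$, it is also light for $S+X$. In particular $v_a\notin S+X$, so $b$ is parallel to $a$ modulo $S+X$. Hence $b$ is light for $S+X$ and for $S$.

If $a$ and $b$ were parallel modulo $S$, then $x\in(S+\spn{\{a\}})\setminus S$ would give $v_a\in S+X$. So they lie in two different classes modulo $S$, which merge modulo $S+X$. The smaller class at least doubles, so $a$ or $b$ is in $D$, a contradiction.
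\end{proof}

The next lemma turns the average bound \eqref{eq:stable} into exact protection, with a probability that is only exponentially small in $\dim X$.

\begin{lemma}\label{lem:exp}
In a stable family, $\EE_p\exp(-f_{X,0}(R))\ge\exp(-12\dim X)$ for every subspace $X$.
\end{lemma}

\begin{proof}
Let $\alpha\ge0$ be the least number for which the statement holds with $\alpha$ in place of 12. It is finite, because there are finitely many subspaces, $f_{X,0}(\emptyset)$ is finite and $f_{0,0}=0$.

Fix $X$ of dimension $k$. Let $Y(R)=X\cap\spn R^+$, and write $g(s)=\EE_s\dim Y(R)$ and $u(s)=\EE_sf_{X,Y(R)}(R)$. Let $\eta(s)$ be the entropy of $Y(R)$ under $\PP_s$. By \eqref{eq:stable} and Lemma \ref{lem:protect}, the average of $Lg+u$ over each of the intervals $[p,2p]$ and $[2p,3p]$ is at most $2k$. Since $g$ is non-decreasing, $g(2p)\le2k/L$. By Lemma \ref{lem:entropy}, the average of $\eta$ over $[p,2p]$ is at most
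\[
\frac{h(2p)}p\,g(2p)\le2\Big(1+\ln\frac N2\Big)\frac{2k}L\le4k.
\]
So we can fix $s\in[p,2p]$ with $\eta(s)+u(s)+Lg(s)\le6k$.

Let $Y$ be any possible value of $Y(R)$. By \eqref{eq:subadd}, Harris's inequality and monotonicity,
\begin{align*}
\EE_p\exp(-f_{X,0})&\ge\EE_p\exp(-f_{X,Y})\cdot\EE_p\exp(-f_{Y,0})\\
&\ge\PP_s(Y(R)=Y)\cdot\EE_s\big[\exp(-f_{X,Y})\mid Y(R)=Y\big]\cdot\exp(-\alpha\dim Y).
\end{align*}
Take logarithms, apply Jensen's inequality to the middle factor, and average over $Y$ with the weights $\PP_s(Y(R)=Y)$. This gives
\[
-\ln\EE_p\exp(-f_{X,0})\le\eta(s)+u(s)+\alpha g(s)\le6k+6\alpha k/L\le(6+\alpha/2)k.
\]
As $X$ was arbitrary, $\alpha\le6+\alpha/2$, that is, $\alpha\le12$.
\end{proof}

\section{Stable families are choosable}\label{sec:choos}

Throughout this section, $(v_e)_{e\in E}$ is a stable family of linear forms over a field of order $Q$. We fix scalars $\beta_e$ and use the notation of Section \ref{sec:flats}. Set
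\[
B=\exp(36),\qquad\theta=\frac1{4N\ln(2N+1)}.
\]
We will show that the signed sum \eqref{eq:Z} is non-zero by comparing it with a genuine probability distribution on flats.

\subsection{A random flat}

Consider the continuous-time Markov chain that starts at the flat $\emptyset$ and jumps from each flat to each of its covers at rate $p$. Let $\nu$ be its distribution at time 1. A trajectory $(F_t)_{0\le t\le1}$ with $j$ jumps has density
\begin{equation}\label{eq:density}
p^j\exp\Big(-p\int_0^1n(F_t)\,dt\Big)
\end{equation}
with respect to Lebesgue measure on the jump times.

\begin{lemma}\label{lem:plant}
If $J\perp T$, then $\nu(J\cup T)\ge\nu(J)\,|\mu(T)|\,\theta^{r(T)}$.
\end{lemma}

\begin{proof}
Let $r=r(T)$. By (F1), a trajectory ending in $J\cup T$ is the union of a trajectory $(J_t)$ ending in $J$ and a trajectory $(T_t)$ ending in $T$, and every such union can occur. The trajectories $(T_t)$ have total Lebesgue measure $\gamma(T)/r!$. By (F3) we have $n(J_t\cup T_t)\le n(J_t)$, so \eqref{eq:density} gives $\nu(J\cup T)\ge\nu(J)p^r\gamma(T)/r!$. We conclude with Lemmas \ref{lem:mobius} and \ref{lem:stablesparse}.
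\end{proof}

\begin{lemma}\label{lem:good}
Let $X$ be a space of linear forms, and let $G_1,G_2$ be flats whose spans lie in $X$. Call a flat $J$ \emph{good} if $\spn J\cap X=0$, $J\perp G_1$ and $J\perp G_2$. Then the good flats have total $\nu$-measure at least $B^{-\dim X}$.
\end{lemma}

\begin{proof}
Let $J$ be good, and suppose that $D$ protects $(X,0)$ from $J$. We claim that at most $3|D|$ covers of $J$ are not good.

By (F3), at most $|D|$ covers $J'$ are such that $J'\setminus J$ meets $D$. Let $J'=J\vee\{a\}$ be any other cover. Then $\spn{J'}\cap X=0$, so $J'\vee G_i$ exists for $i=1,2$. Consider $e\in(J'\vee G_i)\setminus D$. We have $v_e\in\spn{J'}+X$ and $\spn{J\cup\{a,e\}}\cap X=0$, so $v_e\in\spn{J'}$. Since the hyperplanes of $J'\cup\{e\}$ have a common point, $e\in J'$. This shows that
\begin{equation}\label{eq:recover}
J'\setminus J=(J'\vee G_i)\setminus(D\cup J).
\end{equation}
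If $J'$ is not compatible with $G_i$, then $J'\vee G_i$ contains an element $e\notin J'\cup G_i$, and $e\in D$ by \eqref{eq:recover}. As $J'\vee G_i$ is a cover of the flat $J\cup G_i$, it is determined by $e$. By \eqref{eq:recover}, so is $J'$. Hence there are at most $|D|$ such covers for each $i$, which proves the claim.

Let $(J_t)$ be the chain in which all jumps to flats that are not good are suppressed, and let $m(J)$ be the number of covers of $J$ that are not good. By \eqref{eq:density}, the original chain stays good until time 1 with probability $\EE\exp(-p\int_0^1m(J_t)\,dt)$.

We can realize $(J_t)$ by ordering $E$, giving each element an independent Poisson clock of rate $p$, and jumping from $J$ to a good cover $J'$ when the clock of the first element of $J'\setminus J$ rings. Let $R$ be the set of elements whose clock rings before time 1. Then $\spn{J_t}\subseteq\spn R$, so the claim gives $p\,m(J_t)\le3f_{X,0}(R)$ for all $t\le1$. The set $R$ contains each element independently with probability at most $p$. By monotonicity, Jensen's inequality and Lemma \ref{lem:exp}, the required probability is at least $\EE_p\exp(-3f_{X,0})\ge\exp(-36\dim X)$.
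\end{proof}

\subsection{Flats attached to a given flat}

For flats $G$ and $T$, define
\[
c_G(T)=\sum_{T'\preceq T}(-1)^{\kappa(T)-\kappa(T')}\,\mathbf 1[T'\perp G].
\]
Then $|c_G(T)|\le2^{r(T)}$, and inclusion--exclusion gives, for every flat $F$,
\begin{equation}\label{eq:inv}
\mathbf 1[F\perp G]=\sum_{T\preceq F}c_G(T).
\end{equation}
We count the flats with $c_G(T)\ne0$ by planting them in the random flat and then recovering them. A counting argument in this spirit is used for minimal cutsets by Easo, Severo and Tassion \cite{EST}.

\begin{lemma}\label{lem:count}
For every flat $G$,
\[
\sum_{T:\,c_G(T)\ne0}|\mu(T)|\Big(\frac\theta{2B}\Big)^{r(T)}\le B^{r(G)}.
\]
\end{lemma}

\begin{proof}
For any flat $T$, let $T_1$ be the union of the components $K$ of $T$ with $\spn K\cap\spn{G\cup(T\setminus K)}\ne0$, and let $T_2=T\setminus T_1$. Then $\spn{G\cup T}=\spn{G\cup T_1}\oplus\spn{T_2}$.

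Assume that $c_G(T)\ne0$. Grouping the terms of $c_G(T)$ according to their intersection with $T_1$, we can fix $T_0\preceq T_1$ such that
\begin{equation}\label{eq:inner}
\sum_{T'\preceq T_2}(-1)^{\kappa(T')}\,\mathbf 1[T_0\cup T'\perp G]\ne0.
\end{equation}
By (F1) we have $T_0\perp G$, so the flat $G_T=(G\cup T_0)\vee T_2$ exists.

No component $K$ of $T_2$ is a component of $G_T$. Otherwise $K\perp G_T\setminus K$. By (F1), for every $T'\preceq T_2\setminus K$, the flat $T_0\cup T'$ would then be compatible with $G$ if and only if $T_0\cup T'\cup K$ is. The terms of \eqref{eq:inner} would cancel in pairs.

Apply Lemma \ref{lem:good} with $X=\spn{G\cup T}$ and the two flats $T$ and $G_T$. Let $\mathcal F_T$ be the set of flats $J\cup T$ with $J$ good. By Lemmas \ref{lem:plant} and \ref{lem:good},
\begin{equation}\label{eq:mass}
\nu(\mathcal F_T)\ge|\mu(T)|\,\theta^{r(T)}B^{-r(G)-r(T)}.
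\end{equation}

We claim that $T$ can be recovered from any $F=J\cup T\in\mathcal F_T$ together with $T_0$. Since $\spn J\cap X=0$, we have $F_1=T_1$ and $F_2=J\cup T_2$. Since $J\perp G_T$, we have $(G\cup T_0)\vee F_2=G_T\cup J$. By (F2) and the observation above, the components of $F_2$ that are also components of this flat are exactly the components of $J$. This determines $J$, and hence $T$.

A flat $F$ therefore lies in $\mathcal F_T$ for at most $2^{\kappa(F_1)}$ flats $T$, and each of them has $r(T)\ge\kappa(F_1)$. Thus $\sum_T2^{-r(T)}\nu(\mathcal F_T)\le1$, and the lemma follows from \eqref{eq:mass}.
\end{proof}

\subsection{Avoiding the hyperplanes}

The last step is an induction on ratios of partition functions, as in Dobrushin's treatment of polymer models \cite{Dob} and Sokal's bound on chromatic roots \cite{Sok}. Compatibility of flats is not a pairwise condition on their components, and \eqref{eq:inv} is what allows us to get around this.

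\begin{theorem}\label{thm:stable}
If $Q\ge8B^3/\theta$, then every stable family is choosable.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a set of flats that have exactly one component. For a flat $G$, let $Z_\Lambda(G)$ be the sum of $w(F)$ over the flats $F\perp G$ whose components all belong to $\Lambda$. Write $Z_\Lambda=Z_\Lambda(\emptyset)$. We prove by induction on $|\Lambda|$ that
\begin{enumerate}
\item[(a)] $Z_\Lambda\ne0$, and $|Z_{\Lambda\setminus\{K\}}|\le2|Z_\Lambda|$ for every $K\in\Lambda$, and
\item[(b)] $|Z_\Lambda(G)|\le B^{r(G)}|Z_\Lambda|$ for every flat $G$.
\end{enumerate}
If $\Lambda=\emptyset$, then all these sums equal 1.

Let $K\in\Lambda$. By (F2),
\[
Z_\Lambda=Z_{\Lambda\setminus\{K\}}+w(K)Z_{\Lambda\setminus\{K\}}(K).
\]
Since $c_K(K)=-1$, Lemma \ref{lem:count} gives $|\mu(K)|\le(2B^2/\theta)^{r(K)}$, and so $|w(K)|B^{r(K)}\le1/2$. Now (a) follows from the induction hypothesis.

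For (b), let $\Lambda-T$ denote $\Lambda$ with the components of $T$ removed. By \eqref{eq:inv} and (F2),
\[
Z_\Lambda(G)=\sum_Tc_G(T)\,w(T)\,Z_{\Lambda-T}(T),
\]
where $T$ ranges over the flats whose components belong to $\Lambda$. We have $|Z_{\Lambda-T}(T)|\le(2B)^{r(T)}|Z_\Lambda|$. This is trivial for $T=\emptyset$, and otherwise it follows from (b) for $\Lambda-T$ and $\kappa(T)$ applications of (a). Since $4B/Q\le\theta/(2B)$, Lemma \ref{lem:count} gives
\[
|Z_\Lambda(G)|\le|Z_\Lambda|\sum_{T:\,c_G(T)\ne0}|\mu(T)|\Big(\frac{4B}Q\Big)^{r(T)}\le B^{r(G)}|Z_\Lambda|.
\]
This completes the induction.

When $\Lambda$ consists of all flats with one component, $Z_\Lambda$ is the sum \eqref{eq:Z}. It is non-zero, so some point lies on none of the hyperplanes.
\end{proof}

\section{Critical exponents}\label{sec:proofs}

We can now run the contraction argument described in the introduction.

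\begin{proof}[Proof of Theorem \ref{thm:choos}]
Let $L\ge12$ be the least integer with $N=2^L>6Ld$. Then $N=O(d\ln d)$ and $8B^3/\theta=O(d\ln^2d)$. So Theorem \ref{thm:stable} applies to $\FF$ if $C$ is large enough.

We use induction on $|E|$, the case $E=\emptyset$ being trivial. Fix the scalars $\beta_e$. After taking the quotient of $W$ by the common kernel of the forms, we may assume that they span the dual space $V=W^*$. Then $6L|E|\le6Ld\dim V<N\dim V$. Let $U$ be given by Lemma \ref{lem:find}, let $W'\subseteq W$ be its annihilator, and let $E'=\{e:v_e\notin U\}$. Since $V/U$ is the dual of $W'$, the restrictions to $W'$ of the forms indexed by $E'$ are a stable family.

The set $E'$ is non-empty, so by induction there is $x\in W$ with $v_e(x)\ne\beta_e$ for all $e\in E\setminus E'$. By Theorem \ref{thm:stable}, there is $y\in W'$ with $v_e(y)\ne\beta_e-v_e(x)$ for all $e\in E'$. The forms outside $E'$ vanish on $W'$, so $x+y$ avoids all the prescribed values.
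\end{proof}

\begin{corollary}\label{cor:crit}
Let $d\ge2$, and let $M$ be a $\GF(q)$-representable matroid in which $|A|\le d\,r(A)$ for every set $A$. Then $c(M;q)\le\lceil\log_q(Cd\ln^2d)\rceil$. In particular, this holds if $M$ is the union of $d$ independent sets.
\end{corollary}

\begin{proof}
Let $k$ be the right-hand side and let $\FF=\GF(q^k)$. Represent $M$ by vectors $v_e\in\GF(q)^r$, and view them as linear forms on $\FF^r$. This does not change ranks, so Theorem \ref{thm:choos} gives $x\in\FF^r$ with $v_e\cdot x\ne0$ for all $e$. Expanding the entries of $x$ in a basis of $\FF$ over $\GF(q)$, we obtain $x_1,\dots,x_k\in\GF(q)^r$ such that each $v_e$ has a non-zero product with some $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parallel elements do not affect the critical exponent, so we may assume that $M$ is simple. Theorem \ref{thm:density} applies to every restriction of $M$. Hence Corollary \ref{cor:crit} applies with $d=O(q^{2-1/250})$, and then $Cd\ln^2d=O(q^{2-1/250}\ln^2q)$. This quantity is at most $q^2$ when $q$ is sufficiently large, and it is at most $q^{c_0}$ for all $q$ if $c_0$ is a large enough constant.
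\end{proof}

\section{Conclusion}\label{sec:ccl}

\subsection*{Lower bounds} The binary projective geometry of rank $k\ge3$ satisfies the hypothesis of Corollary \ref{cor:crit} with $d=(2^k-1)/k$, and has critical exponent $k$. It is therefore not choosable over $\GF(2^{k-1})$, a field whose order is proportional to $d\ln d$. So the factor $\ln^2d$ in Theorem \ref{thm:choos} and Corollary \ref{cor:crit} cannot be replaced by $o(\ln d)$.

When $q$ is a square, the Hermitian unital has $q^{3/2}+1$ points, has rank 3, and contains no quadrilateral \cite{ONan}. So the exponent in Theorem \ref{thm:density} cannot be reduced below $3/2$. We made no attempt to optimize it.

\begin{problem}
Does every simple $\GF(q)$-representable matroid of rank $r$ with no $M(K_4)$-minor have $O(q^{3/2}r)$ elements?
\end{problem}

\subsection*{Small fields} Our proof does not settle Conjecture \ref{conj:bry} for the finitely many prime powers $q$ with $4\le q<q_0$. The constant $q_0$ is effective but very large, and these cases are likely to need different arguments.

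\end{document}
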